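\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage[left=25mm,right=25mm,top=38mm,bottom=34mm]{geometry}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rmk}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\bG}{\mathbf G}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bP}{\mathbf P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}

\begin{document}

\title[Linearity of doubles]{On the linearity of doubles of arithmetic groups}
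\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the linear centraliser extensions of a linear group, over $\C$ and over $\Z$, by means of bi-invariant matrix coefficients. We then determine all the subgroups of a superrigid arithmetic group along which the double is linear, and we show that each of these doubles embeds into some $\GL_n(\Z)$. The method also applies to cyclic splittings of hyperbolic groups and to limit groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{double} of a group $\Gamma$ along a subgroup $H$ is the amalgam $\Gamma*_H\Gamma$. If $\Gamma$ is residually finite, the double is residually finite exactly when $H$ is separable (see \cite{LN91}). Deciding when it is linear is much harder. There are sufficient conditions, going back to Shalen \cite{Sha79}, and there are residually finite doubles of arithmetic groups which are not linear, \cite{TT22}. In this article we introduce \emph{bi-closed subgroups} (Definition \ref{biclosed:d}) and use them to solve the problem for all subgroups of superrigid arithmetic groups.

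\medskip
We begin with this classification. Let $\bG$ be a simply connected almost $\Q$-simple algebraic group over $\Q$ and let $\Gamma\subseteq\bG(\Q)$ be an infinite arithmetic subgroup. Assume that $\Gamma$ is superrigid (Section \ref{rigid:ss}). This is the case, for instance, if $\bG$ has real rank at least $2$.

\begin{thm}[Theorem \ref{main:t}]\label{i-main:t}
For a subgroup $H\subseteq\Gamma$ with Zariski closure $\bL$, the following are equivalent.
\begin{itemize}
\item[1)] $\Gamma*_H\Gamma$ is linear over some field.
\item[2)] $\Gamma*_H\Gamma$ embeds into $\GL_n(\Z)$ for some $n$.
\item[3)] $H$ is separable in $\Gamma$ and is of one of the following types.
\begin{itemize}
\item[a)] $H$ has finite index in $\Gamma$.
\item[b)] $H$ has finite index in $\Gamma\cap\bL$ and contains no non-trivial unipotent element.
\item[c)] $\bG$ has $\Q$-rank $1$ and $H$ has finite index in $\Gamma\cap\bP$ for a proper parabolic $\Q$-subgroup $\bP$.
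\end{itemize}
\end{itemize}
\end{thm}

For example, if $n\geq3$, the double of $\SL_n(\Z)$ along an infinite index subgroup containing a non-trivial unipotent element is never linear. By contrast, the double of $\SL_2(\Z[\sqrt2])$ along the upper triangular matrices is linear over $\Z$. The implication $3)\Rightarrow2)$ does not use superrigidity. Its proof also shows that doubling an arithmetic group of $\Q$-rank $1$ along all its cusps gives a group which is linear over $\Z$ (Corollary \ref{cusps:c}).

\medskip
The positive half of Theorem \ref{i-main:t} comes from a criterion which holds for every linear group. Let $R$ be $\Z$ or $\C$, and call a group \emph{$R$-linear} if it embeds into some $\GL_n(R)$.

\begin{thm}[Theorem \ref{crit:t}]\label{i-crit:t}
Let $H$ be a subgroup of a countable $R$-linear group $\Gamma$. The following are equivalent.
\begin{itemize}
\item[1)] $H$ is the common zero set of finitely many $H$-bi-invariant matrix coefficients of $\Gamma$ over $R$.
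\item[2)] The centraliser extension $\Gamma*_H(H\times\Z)$ is $R$-linear.
\item[3)] The triple $\Gamma*_H\Gamma*_H\Gamma$ is $R$-linear.
\end{itemize}
\end{thm}

These conditions imply that the double is $R$-linear. We prove the converse only in the setting of Theorem \ref{i-main:t}.

\medskip
A second group of results concerns hyperbolic groups. For cyclic splittings, the obvious necessary condition for linearity over $\Z$ turns out to be sufficient.

\begin{thm}[Theorem \ref{cyclic:t}]\label{i-cyclic:t}
Let $G$ be a torsion-free hyperbolic group which splits as a finite graph of groups with infinite cyclic edge groups. If some homomorphism $G\to\GL_n(\Z)$ is injective on every vertex group, then $G$ is $\Z$-linear.
\end{thm}

A finitely generated group which is fully residually a fixed $\C$-linear group is $\C$-linear, by an ultrapower argument. That argument gives no integral representation. Theorem \ref{i-crit:t} provides one in the hyperbolic case.

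\begin{cor}[Corollary \ref{limit:c}]
Let $\Gamma$ be a torsion-free $\Z$-linear hyperbolic group. Every finitely generated group which is fully residually $\Gamma$, or elementarily equivalent to $\Gamma$, is $\Z$-linear.
\end{cor}

Let us compare with earlier work. Shalen's method, \cite{Sha79}, conjugates one factor of an amalgam by a matrix with transcendental entries, and it requires certain entries of the elements of $\Gamma\setminus H$ to be non-zero. The closest work to ours is by Douba and Tsouvalas. In \cite{DT26a} they study amalgams along intersections with algebraic subgroups, and they obtain both linear doubles and residually finite non-linear groups. In \cite{DT26b} they deduce linearity from transversality in flag manifolds. Anosov representations of certain doubles are constructed in \cite{DeT25}. We claim no priority for the individual cases of linearity or non-linearity over a field covered by these papers. Our contribution is the necessary and sufficient conditions, valid for arbitrary $H$, and the integrality.

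\medskip
To construct representations we bend along the edges of a Bass--Serre tree, as in \cite{JM87}, using reflections built from matrix coefficients. Over $\C$, faithfulness follows from Shalen's leading term argument. Over $\Z$, we replace transcendence by a positivity argument modelled on the theory of reflection groups of Tits and Vinberg, \cite{Vin71}. It applies because a non-zero sum of squares of integers is at least $1$.

\medskip
For the obstructions, the use of superrigidity to compare the two factors of a double along $\bL$ is as in \cite{TT22}. Dru\c tu and Sapir, \cite{DS05}, proved non-linearity by forcing a free subgroup to have nilpotent image. We do this with the monodromy filtration of a unipotent element of $H$. The Lie theory we need is in Appendix \ref{app}.

\section{Notation}

\subsection{}
The letter $R$ stands for $\Z$ or $\C$. The abstract groups whose linearity we study are assumed countable. An \emph{$R$-representation} of $\Gamma$ is a homomorphism $\rho:\Gamma\to\GL(V)$, with $V$ a free $R$-module of finite rank. A \emph{matrix coefficient over $R$} is a function $g\mapsto\lambda(\rho(g)v)$ with $v\in V$ and $\lambda\in V^\vee$. The matrix coefficients form an $R$-algebra. It is stable under $g\mapsto g^{-1}$ and contains every $R$-valued function which factors through a finite quotient. A subgroup is \emph{separable} if it is an intersection of finite index subgroups.

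\subsection{}\label{nf:ss}
In an amalgam of several copies of $\Gamma$ along $H$, we write $g_i$ for the image of $g\in\Gamma$ in the $i$-th copy. By the normal form theorem, a non-empty product of elements of the copies is non-trivial if none of them is in $H$ and consecutive ones belong to different copies. In particular, $g_1=g_2$ if and only if $g\in H$. Edges of trees are unoriented. Two edges are \emph{adjacent} if they are distinct and share a vertex.

\subsection{}\label{arith:ss}
Let $\Gamma$ be an arithmetic subgroup of a linear algebraic $\Q$-group $\bG$. We use the following standard facts, for which see \cite{Bor69}. The group $\Gamma$ is finitely generated, and it preserves a lattice in every algebraic representation of $\bG$ over $\Q$. Hence every $f\in\Q[\bG]$ has a positive integer multiple whose restriction to $\Gamma$ is a matrix coefficient over $\Z$. If $\bL$ is a $\Q$-subgroup, every $\Q$-character of $\bL$ takes only the values $\pm1$ on $\Gamma\cap\bL$. Every unipotent element of $\bG(\Q)$ has a positive power in $\Gamma$. Lie algebras of $\Q$-groups are taken over $\Q$.

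\section{Bi-closed subgroups}

\begin{defn}[Bi-closed subgroup]\label{biclosed:d}
A subgroup $H\subseteq\Gamma$ is \emph{bi-closed over $R$} if it is the common zero set of finitely many matrix coefficients $f_i$ over $R$ which satisfy $f_i(hgh')=f_i(g)$ for all $g\in\Gamma$ and $h,h'\in H$.
\end{defn}

To deal with general trees, we need a version of these functions in two variables.

\begin{defn}
Let $X$ be a $G$-set. A \emph{pairing} on $X$ is a $G$-invariant function $F:X\times X\to R$ which is a finite sum $F(x,y)=\sum_j a_j(x)b_j(y)$, for some functions $a_j,b_j:X\to R$.
\end{defn}

Pairings form an $R$-algebra and pull back along equivariant maps. On a finite $G$-set, every invariant function of two variables is a pairing. If $f$ is an $H$-bi-invariant matrix coefficient of $\Gamma$, then $(xH,yH)\mapsto f(x^{-1}y)$ is a pairing on $\Gamma/H$.

\begin{lem}\label{factor:l}
For every pairing $F$ on $X$ there exist an $R$-representation $V$ of $G$ and equivariant maps $x\mapsto u_x\in V$ and $x\mapsto\lambda_x\in V^\vee$ such that $F(x,y)=\lambda_x(u_y)$.
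\end{lem}

\begin{proof}
Let $G$ act on the functions $X\to R$ by $(g\varphi)(x)=\varphi(g^{-1}x)$ and put $u_y:=F(-,y)$. Since $F$ is invariant, $gu_y=u_{gy}$. The span $V$ of the $u_y$ is torsion-free and contained in the span of the $a_j$, so it is free of finite rank. We take for $\lambda_x$ the evaluation at $x$.
\end{proof}

All the faithful representations in this article come from the next proposition.

\begin{prop}\label{bend:p}
Let $G$ act on a tree with set of edges $E$. Suppose that the following hold.
\begin{itemize}
\item[1)] Some $R$-representation of $G$ is injective on the stabiliser of some vertex $o$.
\item[2)] There are pairings $F_1,\dots,F_m$ on $E$, vanishing on the diagonal, such that for every pair $(e,e')$ of adjacent edges some $F_i(e,e')$ is non-zero.
\end{itemize}
Then $G$ is $R$-linear.
\end{prop}

\begin{proof}
By 1), it is enough to construct an $R$-representation $\rho$ whose kernel fixes $o$, and then take the direct sum.

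If $R=\Z$, put $F:=6\sum_iF_i^2$. If $R=\C$, the values of the $F_i$ on the edges of the convex hull of $Go$ generate a countable field $K$. In this case choose $s_1,\dots,s_m\in\C$ algebraically independent over $K$ and put $F:=\sum_is_iF_i$. In both cases, write $F(e,e')=\lambda_e(u_{e'})$ as in Lemma \ref{factor:l}.

Let $\pi$ be the representation of $G$ on $W:=V\oplus Ra\oplus Rb$ which extends the one on $V$ and fixes $a$ and $b$. Let $a^*,b^*\in W^\vee$ be the last two coordinates. We put
$$U_e:=u_e+a,\qquad \Lambda_e:=\lambda_e-2a^*+b^*,\qquad r_e(w):=w+\Lambda_e(w)U_e.$$
Then $\Lambda_e(U_{e'})=F(e,e')-2$ and $\Lambda_e(b)=1$. In particular $\Lambda_e(U_e)=-2$, so that $r_e^2=1$. Moreover, $\pi(g)r_e\pi(g)^{-1}=r_{ge}$.

If $e_1,\dots,e_k$ is an edge path from a vertex $x$ to a vertex $y$, put $r(y,x):=r_{e_k}\cdots r_{e_1}$. As we are in a tree and the $r_e$ are involutions, this depends only on $x$ and $y$. Thus
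$$r(z,y)r(y,x)=r(z,x),\qquad \pi(g)r(y,x)\pi(g)^{-1}=r(gy,gx).$$
It follows that $\rho(g):=r(o,go)\pi(g)$ is an $R$-representation of $G$.

\medskip
Suppose that $go\neq o$, and let $e_1,\dots,e_k$ be the geodesic from $go$ to $o$. Applying the reflections one at a time, we get $\rho(g)b=b+\sum_{j=1}^kc_jU_{e_j}$, where
\begin{equation}\label{rec:e}
c_j=1+\sum_{i<j}\bigl(F(e_j,e_i)-2\bigr)c_i.
\end{equation}
Write $S_j:=c_1+\dots+c_j$ and $S_0:=0$. Since $a^*(\rho(g)b)=S_k$ and $a^*(b)=0$, it remains to show that $S_k\neq0$.

Let $R=\Z$. Then $F\geq0$ everywhere, and $F\geq6$ on adjacent edges. We claim that $c_j>S_{j-1}\geq0$ for every $j$. This is clear for $j=1$. If it holds up to $j$, then $c_1,\dots,c_j$ are positive and $S_j<2c_j$. By \eqref{rec:e},
$$c_{j+1}\geq 1+6c_j-2S_j>S_j>0.$$
This proves the claim, and hence $S_k>0$.

Let $R=\C$. By \eqref{rec:e} and induction, $c_j$ is a polynomial over $K$ in $s_1,\dots,s_m$ of degree at most $j-1$. Its homogeneous part of degree $j-1$ is $\prod_{i<j}F(e_{i+1},e_i)$, which by 2) is a product of non-zero linear forms. Therefore $S_k$ is a non-zero polynomial of degree $k-1$.
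\end{proof}

For the converse direction we need two elementary lemmas.

\begin{lem}\label{trace:l}
For every $n$ there are finitely many functions $\tau_i(x,y)$ on $\GL_n(\C)^2$, given by integer polynomials in the entries of $x^{\pm1}$ and $y^{\pm1}$, with the following properties. They are invariant under simultaneous conjugation, they vanish if $x$ and $y$ commute, and if they all vanish at $(x,y)$ then $\langle x,y\rangle$ is solvable.
\end{lem}

\begin{proof}
Consider the functions $\mathrm{tr}\,c(x,y)-n$, where $c$ runs over the commutator subgroup of the free group on two letters. By Hilbert's basis theorem, finitely many of them have the same common zeros as the whole family. We take these as the $\tau_i$. At a common zero, every element of the commutator subgroup of $\langle x,y\rangle$ has trace $n$, and so do its powers. Such an element is unipotent. By Kolchin's theorem, the commutator subgroup is nilpotent.
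\end{proof}

\begin{lem}\label{free:l}
Let $H$ be a subgroup of $\Gamma$.
\begin{itemize}
\item[1)] If $g\notin H$, then $g_1g_2^{-1}$ and $g_1g_3^{-1}$ freely generate a free subgroup of $\Gamma*_H\Gamma*_H\Gamma$.
\item[2)] If the cosets $H$, $xH$, $yH$ are distinct, then $x_1x_2^{-1}$ and $y_1y_2^{-1}$ freely generate a free subgroup of $\Gamma*_H\Gamma$.
\end{itemize}
\end{lem}

\begin{proof}
In the free group on $z_1,z_2,z_3$, the elements $z_1z_2^{-1}$ and $z_1z_3^{-1}$ freely generate a subgroup. In the reduced form of an element of this subgroup the exponents alternate, so consecutive letters have different indices. Substituting $g_i$ for $z_i$, we obtain 1) from Section \ref{nf:ss}.

For 2), expand a non-empty reduced word in the two elements. Two neighbouring factors lie in the same copy of $\Gamma$ only where one generator meets the inverse of the other. There they merge into a copy of $x^{-1}y$ or of $y^{-1}x$, which is not in $H$. Each factor takes part in at most one such merger, so Section \ref{nf:ss} applies again.
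\end{proof}

\begin{thm}\label{crit:t}
Let $H$ be a subgroup of an $R$-linear group $\Gamma$. The following are equivalent.
\begin{itemize}
\item[1)] $H$ is bi-closed over $R$.
\item[2)] $\Gamma*_H(H\times\Z)$ is $R$-linear.
\item[3)] $\Gamma*_H\Gamma*_H\Gamma$ is $R$-linear.
\end{itemize}
When they hold, $\Gamma*_H\Gamma$ is $R$-linear.
\end{thm}

\begin{proof}
We view $G:=\Gamma*_H(H\times\Z)$ as the HNN extension of $\Gamma$ whose stable letter $t$ centralises $H$. By Britton's lemma, the subgroups $t^i\Gamma t^{-i}$ for $i=1,2,3$ generate a copy of the triple, which contains the double. This gives $2)\Rightarrow3)$ and the last assertion.

\medskip
We prove $1)\Rightarrow2)$. The Bass--Serre tree of $G$ has vertices $G/\Gamma$ and edges $G/H$. The edges at the vertex $o=\Gamma$ are $gH$ and $gt^{-1}H$, for $g\in\Gamma$. Let $p:G\to\Gamma$ be the retraction which kills $t$, and let $\epsilon:G\to\{\pm1\}$ be the character which kills $\Gamma$ and sends $t$ to $-1$. Composing $p$ with a faithful $R$-representation of $\Gamma$ gives the first condition of Proposition \ref{bend:p}. For the second, take functions $f_i$ as in Definition \ref{biclosed:d} and put
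$$F_0(xH,yH):=1-\epsilon(x)\epsilon(y),\qquad F_i(xH,yH):=f_i\bigl(p(x)^{-1}p(y)\bigr).$$
These pairings vanish on the diagonal. Consider two distinct edges at $o$ on which $F_0$ vanishes. They are $gH,g'H$ or $gt^{-1}H,g't^{-1}H$ with $g^{-1}g'\notin H$, so some $F_i$ does not vanish on them. Since $G$ is transitive on vertices, Proposition \ref{bend:p} applies.

\medskip
Finally we prove $3)\Rightarrow1)$. Let $\rho$ be a faithful $R$-representation of the triple. With the functions of Lemma \ref{trace:l}, put
$$f_i(g):=\tau_i\bigl(\rho(g_1g_2^{-1}),\rho(g_1g_3^{-1})\bigr).$$
These are matrix coefficients of $\Gamma$ over $R$, and they vanish on $H$. Replacing $g$ by $hgh'$, with $h,h'\in H$, conjugates both arguments by $\rho(h)$. Hence the $f_i$ are $H$-bi-invariant. If $g\notin H$, the two arguments generate a non-abelian free group by Lemma \ref{free:l}, so some $f_i(g)$ is non-zero.
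\end{proof}

We close the section with the passage to finite index subgroups.

\begin{lem}\label{index:l}
Let $H\subseteq H'\subseteq\Gamma$ with $[H':H]<\infty$. If $H'$ is bi-closed over $R$ and $H$ is separable in $\Gamma$, then $H$ is bi-closed over $R$.
\end{lem}

\begin{proof}
There is a finite index normal subgroup $N\subseteq\Gamma$ such that $NH\cap H'=H$. To the functions which define $H'$ we add the characteristic function of $\Gamma\setminus NH$.
\end{proof}

\section{Arithmetic groups}

\subsection{}\label{rigid:ss}
In this section $\bG$ is a simply connected almost $\Q$-simple group over $\Q$ with Lie algebra $\fg$, and $\Gamma\subseteq\bG(\Q)$ is an infinite arithmetic subgroup. We say that $\Gamma$ is \emph{superrigid} if it has the following two properties.
\begin{itemize}
\item[(S1)] Every homomorphism $\Gamma\to\GL_n(\C)$ agrees with an algebraic representation of $\bG_\C$ on a finite index subgroup.
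\item[(S2)] Every finite-dimensional representation of $\Gamma$ over a field of positive characteristic has finite image.
\end{itemize}
By Margulis, \cite[Ch.~VIII]{Mar91}, this holds if $\bG$ has real rank at least $2$. By the work of Corlette \cite{Cor92} and Gromov--Schoen \cite{GS92}, it also holds if the non-compact part of $\bG(\mathbb R)$ is $\mathrm{Sp}(d,1)$ with $d\geq2$, or $F_4^{-20}$. We do not assume superrigidity before Theorem \ref{main:t}.

\begin{prop}\label{aniso:p}
Let $H\subseteq\Gamma$ be a subgroup with Zariski closure $\bL$. If $H$ has finite index in $\Gamma\cap\bL$ and contains no non-trivial unipotent element, then $\Gamma\cap\bL$ is bi-closed over $\Z$.
\end{prop}

\begin{proof}
The group $\bL$ is defined over $\Q$. A unipotent element of $\bL(\Q)$ has a positive power in $H$, so it is trivial. Hence $\bL^\circ$ is reductive and has no proper parabolic $\Q$-subgroup. Thus every $\Q$-cocharacter of $\bL^\circ$ is central. Since $H\cap\bL^\circ$ is Zariski dense in $\bL^\circ$, Section \ref{arith:ss} shows that $\bL^\circ$ has no non-trivial $\Q$-character. Therefore it has no non-trivial $\Q$-cocharacter.

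Let $\bM:=\bL\times\bL$ act on the affine variety $\bG$ by left and right translations. The ring of invariants $\Q[\bG]^{\bM}$ is noetherian, and the invariants separate disjoint closed $\bM$-stable subsets, \cite[Ch.~1, \S2]{MFK94}. Let $f_1,\dots,f_m$ generate the ideal of those invariants which vanish on $\bL$. Suppose that $g\in\Gamma$ is a common zero of the $f_i$. Then the closure of the $\bM$-orbit of $g$ meets $\bL$. As $\bL$ is $\bM$-stable, the closure of the $\bM^\circ$-orbit meets $\bL$ as well.

We now use Kempf's theorem, \cite[\S4]{Kem78}. Let a connected reductive group over a perfect field act on an affine variety, and suppose that the orbit closure of a rational point meets a closed stable subvariety defined over that field. Then the point has a limit in this subvariety along a rational cocharacter. In our case the cocharacter is trivial, so $g\in\bL$. Suitable integer multiples of the $f_i$ are the required matrix coefficients.
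\end{proof}

\begin{prop}\label{cusp:p}
Suppose that $\bG$ has $\Q$-rank $1$, and let $X$ be the $\Gamma$-set of proper parabolic $\Q$-subgroups. There is a pairing $F:X\times X\to\Z$ which vanishes exactly on the diagonal. In particular, $\Gamma\cap\bP$ is bi-closed over $\Z$ for every $\bP\in X$.
\end{prop}

\begin{proof}
Choose a $\Gamma$-stable lattice $\fg_\Z\subseteq\fg$ on which the Killing form $B$ is integral. For $\bP\in X$, let $\fu_\bP$ be the Lie algebra of its unipotent radical. Its dimension $d$ does not depend on $\bP$. Let $v_\bP\in\wedge^d\fg_\Z$ be a generator of $\wedge^d(\fu_\bP\cap\fg_\Z)$, which is unique up to sign. We extend $B$ to $\wedge^d\fg$ by determinants and put
$$F(\bP,\bP'):=B(v_\bP,v_{\bP'})^2.$$
This is a pairing. It vanishes on the diagonal because $\fu_\bP$ is isotropic for $B$. By the Bruhat decomposition, \cite[\S5]{BT65}, two distinct elements $\bP,\bP'\in X$ are opposite. Then $B$ puts $\fu_\bP$ and $\fu_{\bP'}$ in perfect duality, so $F(\bP,\bP')\neq0$. For the last assertion we use the function $g\mapsto F(\bP,g\bP g^{-1})$, which is a matrix coefficient by Lemma \ref{factor:l}.
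\end{proof}

We can now prove the classification.

\begin{thm}\label{main:t}
Suppose that $\Gamma$ is superrigid. For a subgroup $H\subseteq\Gamma$ with Zariski closure $\bL$, the following are equivalent.
\begin{itemize}
\item[1)] $\Gamma*_H\Gamma$ is linear over some field.
\item[2)] $\Gamma*_H\Gamma$ is $\Z$-linear.
\item[3)] $H$ is separable and is of one of the types a), b), c) of Theorem \ref{i-main:t}.
\item[4)] $H$ is bi-closed over $\Z$.
\end{itemize}
\end{thm}

\begin{proof}
The implication $3)\Rightarrow4)$ follows from Lemma \ref{index:l}, applied to $H'=\Gamma$, $H'=\Gamma\cap\bL$ or $H'=\Gamma\cap\bP$, and from Propositions \ref{aniso:p} and \ref{cusp:p}. Theorem \ref{crit:t} gives $4)\Rightarrow2)$, and $2)\Rightarrow1)$ is clear. We assume 1) and prove 3).

\medskip
The double $D$ is finitely generated, and by (S2) the field has characteristic $0$. Thus there is a faithful representation $\rho:D\to\GL_n(\C)$. By Malcev's theorem, $D$ is residually finite. If $g\in\Gamma$ lies in the profinite closure of $H$, then $g_1$ and $g_2$ have the same image in every finite quotient of $D$, so $g\in H$. Hence $H$ is separable.

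By (S1), there are algebraic representations $\pi_1,\pi_2$ of $\bG_\C$ and a finite index subgroup $\Gamma_0\subseteq\Gamma$ such that $\rho(g_i)=\pi_i(g)$ for $g\in\Gamma_0$ and $i=1,2$. These representations agree on $H\cap\Gamma_0$, hence on $\bL^\circ$. As $\rho$ is faithful, we get $\Gamma_0\cap\bL^\circ\subseteq H$. Therefore $H$ has finite index in $\Gamma\cap\bL$. If $\bL=\bG$ we are in case a). If $H$ has no non-trivial unipotent element we are in case b). So we may assume that the Lie algebra $\fl$ of $\bL$ is a proper subalgebra of $\fg$ which contains a non-zero nilpotent element.

\medskip
Unipotent groups are nilpotent and $\rho$ is faithful. Hence Lemma \ref{free:l} has the following consequence.
\begin{itemize}
\item[$(*)$] Let $\Delta\subseteq\Gamma_0$ be a subgroup. If the elements $\pi_1(g)\pi_2(g)^{-1}$, for $g\in\Delta$, all lie in one unipotent subgroup of $\GL_n(\C)$, then $[\Delta:\Delta\cap H]\leq2$.
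\end{itemize}
Let $e$ be any non-zero nilpotent element of $\fl$, and let $\bP_e$, $\fp_e$, $\fu_e$ be as in Section \ref{JM:ss}. We have $d\pi_1(e)=d\pi_2(e)$. For $x\in\fu_e$, choose $m>0$ such that $\exp(mx)\in\Gamma_0$. By the first part of Proposition \ref{nilp:p}, we may apply $(*)$ to the cyclic group generated by $\exp(mx)$. We find that $\exp(2mx)\in H$, so $x\in\fl$. Thus $\fu_e\subseteq\fl$, and $d\pi_1=d\pi_2$ on $\fu_e$. By the second part of Proposition \ref{nilp:p}, we may now apply $(*)$ to $\Gamma_0\cap\bP_e$. This gives
\begin{equation}\label{par:e}
[\Gamma\cap\bP_e:H\cap\bP_e]<\infty.
\end{equation}
In particular, every nilpotent element of $\fg$ which lies in $\fp_e$ belongs to $\fl$. Since $\fp_e$ contains the centraliser of $e$, we also obtain the following.
\begin{itemize}
\item[$(**)$] A nilpotent element of $\fg$ which commutes with a non-zero nilpotent element of $\fl$ belongs to $\fl$.
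\end{itemize}
Now fix $e$, and choose a minimal parabolic $\Q$-subgroup $\bP\subseteq\bP_e$. By what precedes, the Lie algebra $\fu$ of its unipotent radical is contained in $\fl$.

\medskip
Suppose that $\bG$ has $\Q$-rank at least $2$. We use the notation of Lemma \ref{gen:l}. Given a simple root $\alpha$, choose another simple root $\beta$ and a non-zero element $e'\in\fg^\beta\subseteq\fl$. Since $\beta-\alpha$ is neither zero nor a root, $e'$ commutes with $\fg^{-\alpha}$. By $(**)$, we have $\fg^{-\alpha}\subseteq\fl$. Lemma \ref{gen:l} then gives $\fl=\fg$, a contradiction.

Hence $\bG$ has $\Q$-rank $1$ and $\bP=\bP_e$. If some $h\in H$ were not in $\bP$, then $h\bP h^{-1}$ would be opposite to $\bP$. Both $\fu$ and $\mathrm{Ad}(h)\fu$ lie in $\fl$, so Lemma \ref{gen:l} would again give $\fl=\fg$. Thus $H\subseteq\bP$, and \eqref{par:e} shows that we are in case c).
\end{proof}

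\begin{rmk}
Let $\gamma\in\SL_3(\Z)$ have irreducible characteristic polynomial with three real roots. The Zariski closure of $\langle\gamma\rangle$ is a maximal torus, whose group of integral points $C$ has rank $2$. By Theorem \ref{main:t}, the double of $\SL_3(\Z)$ along $C$ is $\Z$-linear, while the double along $\langle\gamma\rangle$ is not linear over any field. Similarly, the double of $\SL_2(\Z[\sqrt2])$ along the upper triangular matrices is $\Z$-linear, while the double along the unitriangular ones is not linear.
\end{rmk}

The next corollary does not need superrigidity. If $\Gamma$ is torsion-free, the group $G$ in the statement is the fundamental group of the double of the Borel--Serre compactification along its boundary.

\begin{cor}\label{cusps:c}
Suppose that $\bG$ has $\Q$-rank $1$, and let $\bP_1,\dots,\bP_r$ represent the $\Gamma$-conjugacy classes of proper parabolic $\Q$-subgroups. Let $G$ be the fundamental group of the graph of groups formed by two copies of $\Gamma$, joined by $r$ edges with groups $\Gamma\cap\bP_j$ and the natural inclusions. Then $G$ is $\Z$-linear.
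\end{cor}

\begin{proof}
Let $p:G\to\Gamma$ be the homomorphism which is the identity on both vertex groups and kills the stable letters. It gives the first condition of Proposition \ref{bend:p}. Send the edge $x(\Gamma\cap\bP_j)$ of the Bass--Serre tree to $p(x)\bP_jp(x)^{-1}\in X$. This map is equivariant, and it is bijective on the set of edges at each vertex. The pull-back of the pairing of Proposition \ref{cusp:p} gives the second condition.
\end{proof}

\section{Hyperbolic groups}

\subsection{}\label{csa:ss}
A group is \emph{CSA} if its maximal abelian subgroups are malnormal. Torsion-free hyperbolic groups are CSA, and their abelian subgroups are cyclic. In a CSA group, the centraliser of a non-trivial element is the unique maximal abelian subgroup containing it. Moreover, every solvable subgroup $S\neq1$ is abelian. Indeed, $S$ has a non-trivial abelian normal subgroup, and any maximal abelian subgroup containing the latter contains $S$ by malnormality.

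\begin{thm}\label{cyclic:t}
Let $G$ be a torsion-free hyperbolic group which splits as a finite graph of groups with infinite cyclic edge groups. If $R=\C$, assume in addition that the stabilisers of adjacent edges of the Bass--Serre tree never commute. Then $G$ is $R$-linear if and only if it has an $R$-representation which is injective on every vertex group.
\end{thm}

\begin{proof}
Only one implication needs a proof. Let $\rho$ be such a representation. We check the second condition of Proposition \ref{bend:p}. The edge stabilisers $G_e$ are abelian, so we can choose generators $w_e\in G_e$ with $w_{ge}=gw_eg^{-1}$. With the functions of Lemma \ref{trace:l}, put
$$F_i(e,e'):=\tau_i\bigl(\rho(w_e),\rho(w_{e'})\bigr).$$
These are pairings which vanish on the diagonal. Suppose that $e,e'$ are adjacent and that $w_e,w_{e'}$ do not commute. By Section \ref{csa:ss}, they generate a non-solvable subgroup of a vertex stabiliser, on which $\rho$ is injective. Hence some $F_i(e,e')$ is non-zero. This settles the case $R=\C$.

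\medskip
Let $R=\Z$. We need one more pairing, for the edges with commuting stabilisers. Write $C_e$ for the maximal cyclic subgroup of $G$ containing $G_e$. The index $[C_e:G_e]$ is finite, so $\rho$ is injective on $C_e$. Solvable subgroups of $\GL_n(\Z)$ are closed in the congruence topology, \cite[Ch.~4]{Seg83}, and there are finitely many orbits of edges. Hence there is a finite index normal subgroup $N\subseteq G$ such that $NG_e\cap C_e=G_e$ for every $e$.

Let $F_0(e,e')$ be $0$ if $Ne=Ne'$ and $1$ otherwise. This is a pairing, since it is pulled back from the finite $G$-set $N\backslash E$. Suppose that $w_e$ and $w_{e'}$ commute and that $e'=ge$ with $g\in N$. Then $gw_eg^{-1}\in C_e$, so $g\in C_e$ by malnormality. It follows that $g\in G_e$ and $e'=e$. Thus $F_0$ is non-zero on all the remaining pairs of adjacent edges.
\end{proof}

In particular, for cyclic amalgams of hyperbolic groups no hypothesis on eigenvalues or on matrix entries is needed.

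\begin{cor}
For $i=1,2$, let $\Gamma_i$ be a torsion-free hyperbolic group and let $w_i\in\Gamma_i$ be a non-trivial element which is not a proper power. Then $\Gamma_1*_{w_1=w_2}\Gamma_2$ is $R$-linear if and only if, for some $n$, there are faithful representations $\rho_i:\Gamma_i\to\GL_n(R)$ with $\rho_1(w_1)=\rho_2(w_2)$.
\end{cor}

\begin{proof}
The subgroup $\langle w_i\rangle$ is maximal abelian and malnormal in $\Gamma_i$. Hence the amalgam is hyperbolic, \cite{BF92}, and the stabilisers of adjacent edges do not commute. We apply Theorem \ref{cyclic:t}.
\end{proof}

We turn to centraliser extensions.

\begin{lem}\label{csa:l}
In an $R$-linear CSA group $\Gamma$, the centraliser $C$ of an element $w\neq1$ is bi-closed over $R$.
\end{lem}

\begin{proof}
Let $\rho$ be a faithful $R$-representation and put $f_i(g):=\tau_i\bigl(\rho(w),\rho(gwg^{-1})\bigr)$. These matrix coefficients are $C$-bi-invariant and vanish on $C$. If they all vanish at $g$, then $\langle w,gwg^{-1}\rangle$ is solvable, hence abelian. Thus $gwg^{-1}\in C$, and $g\in C$ by malnormality.
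\end{proof}

\begin{cor}\label{limit:c}
Let $\Gamma$ be a torsion-free $\Z$-linear hyperbolic group. Every finitely generated group $G$ which is fully residually $\Gamma$, or elementarily equivalent to $\Gamma$, is $\Z$-linear.
\end{cor}

\begin{proof}
We first recall the standard reduction of the second case to the first. Since $\Gamma$ is linear, Hilbert's basis theorem shows that the relations of $G$ have the same solutions in $\Gamma$ as finitely many of them. The existence of a solution to this finite system which keeps finitely many given elements non-trivial is a first-order sentence. It holds in $G$, hence in $\Gamma$. So $G$ is fully residually $\Gamma$.

If $\Gamma$ is abelian, then $G$ is free abelian. Otherwise, by a theorem of Kharlampovich and Myasnikov, \cite{KM12}, the group $G$ embeds into the last term of a finite chain
$$\Gamma=\Gamma^{(0)}\subseteq\dots\subseteq\Gamma^{(r)},\qquad \Gamma^{(j+1)}=\Gamma^{(j)}*_{C_j}(C_j\times\Z),$$
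where $C_j$ is the centraliser of a non-trivial element of $\Gamma^{(j)}$. Such extensions preserve the class of torsion-free CSA groups, \cite{MR96}. By Lemma \ref{csa:l}, Theorem \ref{crit:t} and induction, every $\Gamma^{(j)}$ is $\Z$-linear.
\end{proof}

\appendix
\section{Nilpotent elements}\label{app}

\subsection{}\label{JM:ss}
Let $\bG$ be as in Section \ref{rigid:ss}, so that $\fg$ is a simple Lie algebra over $\Q$. By the Jacobson--Morozov theorem, a non-zero nilpotent element $e\in\fg$ belongs to an $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\fg$. Let $\fg_j$ be the eigenspace of $\mathrm{ad}(h)$ for the eigenvalue $j\in\Z$, and put
$$\fp_e:=\bigoplus_{j\geq0}\fg_j,\qquad\fu_e:=\bigoplus_{j>0}\fg_j.$$
Then $\fp_e$ is the Lie algebra of a proper parabolic $\Q$-subgroup $\bP_e$, and $\fu_e$ is the Lie algebra of its unipotent radical. By the representation theory of $\mathfrak{sl}_2$, the centraliser of $e$ lies in $\fp_e$, and $\mathrm{ad}(f)^j$ maps $\fg_j$ onto $\fg_{-j}$ for $j>0$.

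\begin{lem}\label{gen:l}
Let $\bP$ and $\bP^-$ be opposite proper parabolic $\Q$-subgroups, and let $\fu$ and $\fu^-$ be the Lie algebras of their unipotent radicals.
\begin{itemize}
\item[1)] The subspaces $\fu$ and $\fu^-$ generate $\fg$.
\item[2)] Suppose that $\bP$ is minimal. Write $\fg^\alpha$ for the root spaces of the maximal $\Q$-split torus of $\bP\cap\bP^-$, with the positive roots defined by $\bP$. Then $\fu$ and the $\fg^{-\alpha}$, for $\alpha$ simple, generate $\fg$.
\end{itemize}
\end{lem}

\begin{proof}
The subalgebra generated by $\fu$ and $\fu^-$ is normalised by $\fu$, by $\fu^-$ and by $\mathrm{Lie}(\bP\cap\bP^-)$. These three span $\fg$. So it is a non-zero ideal, which proves 1).

For 2), grade $\fg$ by the height of the relative roots. Over $\C$, and for a compatible ordering, every absolute simple root restricts to zero or to a simple relative root, \cite[\S6]{BT65}. Thus it has degree $0$ or $1$. It follows that $\fu^-$ is generated by its part of degree $-1$, which is the sum of the $\fg^{-\alpha}$ with $\alpha$ simple. We conclude by 1).
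\end{proof}

\begin{prop}\label{nilp:p}
Let $\pi_1,\pi_2$ be algebraic representations of $\bG_\C$ on the same vector space $V$. Let $e\in\fg$ be a non-zero nilpotent element such that $d\pi_1(e)=d\pi_2(e)$. There is a unipotent subgroup $\mathcal U\subseteq\GL(V)$ with the following properties.
\begin{itemize}
\item[1)] For $x\in\fu_e$, both $\pi_1(\exp x)$ and $\pi_2(\exp x)$ lie in $\mathcal U$.
\item[2)] If $d\pi_1=d\pi_2$ on $\fu_e$, then $\pi_1(g)\pi_2(g)^{-1}\in\mathcal U$ for every $g\in\bP_e(\C)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $W^k\subseteq V$ be the sum of the eigenspaces of $d\pi_i(h)$ with eigenvalue at least $k$. Up to the sign of the index, this is the monodromy filtration of the nilpotent endomorphism $d\pi_i(e)$. It depends only on that endomorphism, \cite[\S1.6]{Del80}, so it is the same for $i=1$ and $i=2$. Let $\mathcal U$ be the group of automorphisms of $V$ which preserve $W^\bullet$ and act trivially on $\Gr_WV$. We have
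$$d\pi_i(\fg_j)\,W^k\subseteq W^{k+j}.$$
This gives 1). It also shows that $d\pi_i$ induces a representation $\sigma_i$ of $\fg$ on $\Gr_WV$, in which $\fg_j$ acts with degree $j$.

Suppose that $d\pi_1=d\pi_2$ on $\fu_e$. Then $\sigma_1=\sigma_2$ on $\fu_e$. Also $\sigma_1(h)=\sigma_2(h)$, since both act on $\Gr^k_WV$ as multiplication by $k$. Therefore $\sigma_1(f)-\sigma_2(f)$ commutes with $\sigma_1(e)$ and has weight $-2$ for $\mathrm{ad}\,\sigma_1(h)$. A finite-dimensional $\mathfrak{sl}_2$-module has no highest weight vector of negative weight, so $\sigma_1(f)=\sigma_2(f)$.

The subalgebra on which $\sigma_1$ and $\sigma_2$ agree thus contains $\fg_j$ for every $j\neq0$. By Lemma \ref{gen:l}, it is the whole of $\fg$, and in particular it contains $\fg_0$. The group $\bP_e$ is connected and preserves $W^\bullet$ through both representations. We deduce that $\pi_1$ and $\pi_2$ induce the same action of $\bP_e$ on $\Gr_WV$, which is 2).
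\end{proof}

\end{document}
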